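# The Worst-Case Cost of Distributed Simulation of Log-Concave Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the exact common information of $n$ random variables with a log-concave pdf can exceed their dual total correlation. The largest gap is $n\log(en)+O(\log n)$ nats, which improves the bound $n^2+9n\log n$ of Li and El Gamal. For Wyner's common information the largest gap is $n\log(\kappa n)+o(n)$, where $\kappa=2\pi e^{-\gamma-1/2}\approx2.1397$. The uniform distribution over a slab is asymptotically extremal for both. The upper bounds are obtained from mixtures of overlapping boxes whose shapes follow the chords of a convex set.

## I. Introduction

Suppose that $n$ separated agents must produce one exact sample of a log-concave random vector $X=(X_1,\ldots,X_n)$, one coordinate each. How much more randomness must they share than the dependence among the coordinates alone would suggest? We find the worst-case answer to within $O(\log n)$.

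Each agent observes a common random variable $W$ and has private randomness, so $X_1,\ldots,X_n$ must be conditionally independent given $W$. Optimizing over such $W$ gives the common entropy (one-shot exact common information) [2] and Wyner's common information [3],
$$G=\inf H(W),\qquad J=\inf I(W;X).$$
The benchmark for both is the dual total correlation [4],
$$I_{\mathrm D}=h(X)-\sum_{i=1}^n h_i,\qquad h_i=h(X_i\mid X_{\setminus i}).$$
Using a dyadic decomposition, Li and El Gamal [1, Theorem 3] proved that every log-concave pdf satisfies, in nats,
$$I_{\mathrm D}\le J\le G\le I_{\mathrm D}+n^2+9n\log n. \tag{1}$$
Y. Han [5] extended this to a class of heavy-tailed pdfs, again with a quadratic gap. For two Gaussian sources in long blocks, Yu and Tan [6] gave an upper bound on the exact rate, and Yu [7] showed that it is tight. Austin [8] related small dual total correlation to mixtures of approximate product measures.

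Our result is that, with suprema taken over log-concave pdfs on $\mathbb R^n$,
$$\sup\,(G-I_{\mathrm D})=n\log n+n+O(\log n), \tag{2}$$
$$\sup\,(J-I_{\mathrm D})=n\log n+n\log\kappa+O(n^{0.99}). \tag{3}$$
Here, with $\gamma$ denoting Euler's constant,
$$\log\kappa=\frac12\int_0^\infty\Big(1-\coth\theta+\frac1\theta\Big)^2d\theta=\log 2\pi-\gamma-\frac12\approx0.7607 .$$
The constant $\kappa$ is the volume threshold for random polytopes in the cube found by Dyer, Füredi and McDiarmid [9]. The closed form is given in [10].

The constants have a geometric origin. Shrink the $n$ axis-parallel chords through a point $x$ of a convex set by the factor $1/n$. They then span a box inside the set, which accounts for $n\log n$. Centering this box at $x$ costs one more nat per coordinate on average. Keeping the whole box and tilting it to have mean $x$ costs only $\log\kappa$, a saving that is available for $J$ but not for $G$.

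The difficulty is to mix these boxes into exactly the prescribed pdf without another loss of order $n$. For $G$ we correct their overlap by a Jacobian determinant, and show that this determinant is an inexpensive mixture of product pdfs. For $J$ we freeze the shape of the box locally, using concentration of measure.

Several ingredients are borrowed. The centered boxes lie in Macbeath regions [11]. Integrating a Jacobian that is polynomial in a parameter is a device familiar from Milnor [12]. Random sampling of product components goes back to Wyner [3]. Simulating a dominated approximation and its remainder separately is used in [2], [6].

Section II constructs the mixtures for a class of pdfs that includes the uniform ones. Section III proves the upper bounds in (2) and (3), and Section IV proves the lower bounds. Auxiliary proofs are in the Appendix.

### A. Notation

Logarithms are natural. The positive constants $c,C$ and those implied by $O(\cdot)$ are absolute unless a subscript shows otherwise. In view of (1), we assume throughout that $n$ is large.

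The law of $X$ is $P$ and its pdf is $f=e^{-V}$, taken to vanish outside the interior of its support. We write $X_{\setminus i}$ for $X$ without its $i$th coordinate, and $D_\infty(Q\|P)=\log\operatorname{ess\,sup}dQ/dP$. A point mass has differential entropy $-\infty$.

We use Prékopa's theorem that marginals of log-concave functions are log-concave, and the following bound of Bobkov and Madiman [13] for log-concave pdfs on $\mathbb R^n$, valid for every $n\ge1$:
$$0\le h(X)+\log\sup f\le n. \tag{4}$$

Let $\bar h(\alpha,\beta)$ be the largest entropy of a zero-mean pdf on $[-\alpha,\beta]$. It is attained by an exponential tilt of the uniform pdf. It increases in both arguments, and $\bar h(t\alpha,t\beta)=\bar h(\alpha,\beta)+\log t$. It is also concave: the constraints are linear in the quantile function $q$, and the entropy $\int_0^1\log q'$ is concave in $q$.

## II. Regular Distributions over a Convex Set

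We begin by allowing a continuum of components and some missing mass.

**Definition 1 (Fractional decomposition).** A fractional decomposition of $P$ with deficit $\epsilon$ consists of product probability measures $Q_w=\prod_iQ_{w,i}$ and a measure $\mu$ of total mass $1-\epsilon$ such that $\int Q_w\,\mu(dw)\le P$.

Such a decomposition can be completed to an exact scheme.

**Proposition 1.** *Let $f$ be log-concave and supported in an axis-parallel unit cube, and let $L=n\log(en)-\sum_ih_i$. Every fractional decomposition with deficit $\epsilon$ satisfies*
$$G\le\int D_\infty(Q_w\|P)\,\mu(dw)+O(\epsilon L+\log L),$$
$$J\le I_{\mathrm D}+\sum_i\int\min\{h_i-h(Q_{w,i}),\,5\log L\}\,\mu(dw)+O(\epsilon L+1).$$

The proof, in Appendix B, uses the following estimate from Appendix A.

**Lemma 1.** *Let $f$ be log-concave and $s_i=1/\sup_{x_i}f(x_i\mid X_{\setminus i})$. Then $\mathsf E s_i\le2e^{h_i}$ and $\mathsf E[1/s_i]\le6e^{-h_i}$.*

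**Definition 2 (Regular pdf).** A log-concave pdf $f$ is $k$-regular if $K=\{f>0\}$ is bounded and $\phi=f^{1/k}$ satisfies
$$\phi((1-\lambda)x+\lambda x')\ge(1-\lambda)\phi(x)\qquad(x,x'\in K,\ 0\le\lambda\le1). \tag{5}$$

Let the chord of $K$ through $x$ in direction $\mathrm e_i$ run from $x-\alpha_i(x)\mathrm e_i$ to $x+\beta_i(x)\mathrm e_i$. Put
$$d_i=\min\{\alpha_i,\beta_i\},\qquad \|v\|_x=\sum_i\frac{|v_i|}{d_i(x)}.$$
The functions $\alpha_i,\beta_i,d_i$ are positive and concave on $K$, so they also satisfy (5). By convexity, $\|v\|_x<1$ implies $x+v\in K$.

Any positive $\phi$ satisfying (5) obeys
$$(1-\|v\|_x)\phi(x)\le\phi(x+v)\le(1+\|v\|_x)\phi(x)\qquad(x,\ x+v\in K). \tag{6}$$
To see this, apply (5) with the points $x'=x\pm v/r$ and let $r\downarrow\|v\|_x$. In particular, a supergradient $g$ of $\log f$ at $y\in K$ satisfies
$$f(x)\le f(y)e^{g\cdot(x-y)},\qquad |g_i|\le k/d_i(y). \tag{7}$$

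The linear terms in (2) and (3) come from the next lemma, proved in Appendix C.

**Lemma 2.** *Let $Y$ have a log-concave pdf with bounded support $(a,b)$. Then*
$$\mathsf E\log\big(2\min\{Y-a,b-Y\}\big)\ge h(Y)-1,\qquad \mathsf E\,\bar h(Y-a,b-Y)\ge h(Y)-\log\kappa .$$
*Both are equalities when $Y$ is uniform.*

### A. Centered Boxes

**Proposition 2.** *A $k$-regular pdf has a fractional decomposition with deficit $O_k(1/n)$ and*
$$\int D_\infty(Q_w\|P)\,\mu(dw)\le h(X)-\sum_i\mathsf E\log 2d_i(X)+n\log n+O_k(\log n).$$

Put $m=n+1$. The following lemma, proved in Appendix D, describes the Jacobians that will arise.

**Lemma 3.** *Let $M$ be an $n\times n$ matrix with entries in $[-1,1]$. Then*
$$p_M(u)=\det\big(I+m^{-1}\operatorname{diag}(u)M\big)$$
*is a positive pdf with respect to the uniform law on $[-1,1]^n$. It is a countable mixture $\sum_ac_a\pi_a$ of product pdfs with $\sum_ac_a\log\sup\pi_a=O(\log n)$.*

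*Proof of Proposition 2.* For $u\in[-1,1]^n$, let $\rho(u)=\|u\|_1/m\le1-1/m$ and
$$\Phi_u(x)=x+\frac1m\sum_iu_id_i(x)\mathrm e_i .$$
Since $\|\Phi_u(x)-x\|_x=\rho(u)<1$, this maps $K$ into $K$.

*Step 1: $\Phi_u$ is a bijection of $K$.* Suppose that $\Phi_u(x)=\Phi_{u'}(x')$. Let $R\ge1$ be the largest of the ratios $d_i(x')/d_i(x)$ and their reciprocals. From
$$m(x_i-x_i')=u_i'\big(d_i(x')-d_i(x)\big)+(u_i'-u_i)d_i(x)$$
we get $\|x-x'\|_x\le\rho(u')(R-1)+\|u-u'\|_1/m$. The symmetric bound holds for $\|x-x'\|_{x'}$. By (6), $R-1$ is at most the larger of these two norms. Hence
$$R-1\le\frac{\|u-u'\|_1}{m\,(1-\max\{\rho(u),\rho(u')\})}. \tag{8}$$
For $u=u'$ this gives $R=1$ and then $x=x'$, so $\Phi_u$ is injective.

The image is open by invariance of domain. Applying (6) to the Euclidean distance from $\partial K$ shows that $\Phi_u$ at most doubles this distance. The image is therefore also closed in $K$, and so equals $K$.

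*Step 2: the mixture.* The map $\Phi_u$ is locally Lipschitz. Conjugating its derivative by $\operatorname{diag}(d_i(x))$ shows that its Jacobian is almost everywhere $p_{M(x)}(u)$, where
$$M_{ij}(x)=d_j(x)\,\partial_jd_i(x)/d_i(x).$$
These entries lie in $[-1,1]$ by (6).

Draw $x$ from $f$, then $a$ from the weights of Lemma 3 for $M(x)$, then $u$ from $\pi_a$. Output $Y=\Phi_u(x)$. Given $w=(x,a)$, the law $Q_w$ of $Y$ is a product measure. By the change of variables formula, the pdf of $Y$ is
$$f_Y(y)=\mathsf E_u\,f(\Phi_u^{-1}(y)),$$
where $u$ is now uniform on $[-1,1]^n$.

*Step 3: $f_Y\le(1+O_k(1/n))f$ pointwise.* Fix $y\in K$. Write $x=\Phi_u^{-1}(y)$ and $r_i(u)=d_i(x)/d_i(y)$. By (6),
$$r_i\le\frac1{1-\rho}\le m,\qquad \frac{f(x)}{f(y)}\le m^k. \tag{9}$$
By (7), $f(x)/f(y)\le e^{\Xi}$, where
$$\Xi(u)=-\frac1m\sum_ig_id_i(y)\,u_ir_i(u),\qquad |g_id_i(y)|\le k.$$
The event $\rho>2/3$ has probability at most $e^{-cn}$ by Hoeffding's inequality. By (9), it contributes an exponentially small amount to each expectation below.

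When $\rho\le2/3$, (8) shows that changing one coordinate of $u$ changes every $r_i$ by $O(1/n)$. It thus changes $\Xi$ by $O_k(1/n)$, and the Efron–Stein inequality gives $\operatorname{Var}\Xi=O_k(1/n)$. Flipping the sign of $u_i$ shows that $\mathsf E[u_ir_i]=O(1/n)$, so $\mathsf E\Xi=O_k(1/n)$.

Finally, when $\rho\le2/3$ we have $|\Xi|\le2k$, and so $e^\Xi\le1+\Xi+O_k(\Xi^2)$. Taking expectations proves the claim.

*Step 4: the cost.* By Step 3, scaling the law of $w$ by a factor $1-O_k(1/n)$ gives a fractional decomposition. By (9),
$$0\le D_\infty(Q_w\|P)\le\log\sup\pi_a+\sum_i\log\frac m{2d_i(x)}-\log f(x)+k\log m .$$
Averaging over $w$ and applying Lemma 3 completes the proof. ∎

### B. Tilted Boxes

A tilted box can reach far from $x$ in the norm $\|\cdot\|_x$, so Step 1 above no longer applies. We instead use the same box for many points.

**Proposition 3.** *Let $\delta=n^{-1/60}$ and $k\le1/\delta$. A $k$-regular pdf has a fractional decomposition with deficit $O(\delta)$ such that, for every $i$ and every $B\ge\log n$,*
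$$\int\min\{h_i-h(Q_{w,i}),B\}\,\mu(dw)\le\log(\kappa n)+O(\delta B).$$

*Proof.* Scale the coordinates so that every $h_i=0$. Let $\ell_i=\alpha_i+\beta_i$. Integrating the lower bound on $f$ from (5) along a chord gives $\ell_i\le(k+1)s_i$. Lemma 1 therefore yields
$$\mathsf P\{d_i(X)<r\}\le12r,\qquad \mathsf E\,\ell_i(X)\le4/\delta. \tag{10}$$

Partition $\mathbb R^n$ into grid cubes of side $\eta=\delta^{-9}/n$, and let $\mathcal C$ be the cube containing $X$. Put $\omega=\delta^{-2}/n$. A unimodal pdf $q$ with supremum $1/s$ satisfies $\sum_I\eta\sup_Iq\le1+2\eta/s$, where $I$ runs over grid intervals. Applied to the conditional pdfs of $X_i$, this has two consequences. First,
$$\mathsf P\{X_i\text{ is within }2\omega\text{ of }\eta\mathbb Z\}=O(\omega/\eta)=O(\delta^7). \tag{11}$$
Second, by the chain rule and Jensen's inequality,
$$\mathsf E\,D\big(P_{X|\mathcal C}\|\mathrm{Unif}(\mathcal C)\big)\le\sum_i\big(\log\eta-h(X_i|X_{\setminus i},\mathcal C)\big)\le\sum_i\mathsf E\log\Big(1+\frac{2\eta}{s_i}\Big)\le12\delta^{-9}. \tag{12}$$

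*Step 1: freezing the chords.* Let
$$K_0=\Big\{x\in K:\sum_j1/d_j(x)\le n\delta^{-2}\Big\}.$$
Discard the event $\min_jd_j<n^{-2}$ and apply Markov's inequality with (10). This gives $P(K_0^c)=O(1/n+\delta^2\log n)=O(\delta)$.

If $x,x'\in K_0$ lie in one cube, then $\|x'-x\|_x\le\delta^{-11}$. Call $j$ *pinned* in a cube $\mathcal C$ if $d_j<\delta$ throughout $K_0\cap\mathcal C$. If $j$ is not pinned, (6) gives $d_j\ge\delta^{12}/2$ throughout $K_0\cap\mathcal C$.

Divide each cube into *slices* by fixing its pinned coordinates. On the part of a slice in $K_0$, the functions $\log\alpha_i$ and $\log\beta_i$ are $2\delta^{-12}$-Lipschitz in the $\ell_1$ norm, by (6). If this part is nonempty, extend them to the slice with the same Lipschitz constant. Let $\log\hat\alpha_i$ and $\log\hat\beta_i$ be the uniform averages of the extensions.

Call $x\in K_0$ *exceptional* if one of these $2n$ functions differs at $x$ from its average by more than $\delta$. By McDiarmid's inequality, exceptional points occupy at most a fraction
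$$\zeta=4n\exp(-n\delta^{44}/2)=4n\exp(-\delta^{-16}/2)$$
of each cube. Data processing in (12) then bounds their probability under $P$ by $(12\delta^{-9}+\log2)/\log(1/\zeta)=O(\delta)$.

Call $x$ *good* if it lies in $K_0$, is not exceptional, and has at most $n\delta^6$ coordinates within $2\omega$ of $\eta\mathbb Z$. By (11) and Markov's inequality, $X$ is good with probability $1-O(\delta)$.

*Step 2: the components.* Fix a slice meeting $K_0$. Call $i$ *active* if it is not pinned and $\hat\alpha_i,\hat\beta_i\in[\delta,\delta^{-2}]$. For active $i$, let $Z$ have the maximum-entropy zero-mean law on
$$[-a,b]=\frac{e^{-2\delta}}n[-\hat\alpha_i,\hat\beta_i]\subseteq[-\omega,\omega].$$

Identify the $i$th side of the cube with $[0,\eta]$. We couple two uniform points $x_i,y_i$ of this interval. Start from the law of $(x_i,x_i+Z)$, with $Z$ independent of $x_i$, and restrict it to $[0,\eta]^2$. Near $0$, the first marginal lacks mass $\mathsf EZ_-/\eta$ on $[0,a]$, and the second lacks mass $\mathsf EZ_+/\eta$ on $[0,b]$. These masses are equal because $\mathsf EZ=0$, so we couple the two missing parts independently. Do the same near $\eta$.

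In the resulting coupling, $y_i-x_i\in[-a,b]$ always. Given either point at distance more than $\omega$ from the ends, $y_i-x_i$ has the law of $Z$. For inactive $i$, put $y_i=x_i$. Let $Q_x$ be the product of these conditional laws of $y_i$ given $x_i$. This kernel preserves Lebesgue measure on the slice.

*Step 3: domination.* Let $x$ be good and let $y$ be in the support of $Q_x$. Then
$$y_i-x_i\in \frac{e^{-\delta}}n[-\alpha_i(x),\beta_i(x)]\quad\text{for all }i.$$
Averaging the $n$ chords shows that $y=(1-e^{-\delta})x+e^{-\delta}x'$ for some $x'\in\overline K$. Thus $y\in K$, and $d_i(y)\ge c\delta^2$ for active $i$. The supergradient in (7) therefore has $|g_i|\omega\le\xi:=C\delta^{-5}/n$ for active $i$. Also, at most $n\delta^6$ coordinates of $y$ are within $\omega$ of $\eta\mathbb Z$.

The measure $\int_{\text{good}}Q_x\,f(x)\,dx$ is carried by such points $y$. Its density at $y$ is at most $\mathsf Ef(X')$, where $X'$ is drawn from the reversed kernel. The coordinates of $X'-y$ are independent and bounded by $\omega$. The inactive ones vanish, and all but at most $n\delta^6$ have mean zero. By (7) and Hoeffding's lemma,
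$$\mathsf Ef(X')\le f(y)\exp\big(n\xi^2/2+n\delta^6\xi\big)\le e^{C'\delta}f(y).$$
Hence $\mu(dx)=e^{-C'\delta}\mathbf 1\{x\text{ good}\}f(x)\,dx$ gives a fractional decomposition with deficit $O(\delta)$.

*Step 4: the cost.* Let $E_i$ be the event that $X$ is good, $d_i\ge2\delta$, $\ell_i\le\delta^{-2}/2$, and $X_i$ is farther than $\omega$ from $\eta\mathbb Z$. By (10) and (11), $\mathsf P(E_i^c)=O(\delta)$. On $E_i$, the index $i$ is active and
$$h(Q_{X,i})\ge\bar h(\alpha_i,\beta_i)-\log n-3\delta .$$
Lemma 2, applied given $X_{\setminus i}$, gives $\mathsf E\bar h(\alpha_i,\beta_i)\ge-\log\kappa$. Since $\bar h(\alpha_i,\beta_i)\le\log\ell_i\le\log n+\ell_i/n$, the event $E_i^c$ contributes at most $O(\delta\log n)$ to this expectation. Bounding the integrand in the proposition by $B$ on $E_i^c$ completes the proof. ∎

## III. General Log-Concave Distributions

We now remove the regularity assumption.

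**Theorem 1.** *If the pdf of $X$ is log-concave, then*
$$G\le I_{\mathrm D}+n\log(en)+O(\log n),\qquad J\le I_{\mathrm D}+n\log(\kappa n)+O(n^{0.99}).$$

Slicing the hypograph of $f$ horizontally produces uniform pdfs, but it can lose a constant in every coordinate. The next lemma, proved in Appendix E, shows that a softer slicing preserves the first bound of Lemma 2 exactly.

**Lemma 4.** *Let $Y$ be real with a log-concave pdf proportional to $e^{-V}$. Let $Z$ be independent of $Y$ with pdf $z^ke^{-z}/k!$ on $z>0$, where $k\ge2$, and put $T=V(Y)+Z$. Then $I(Y;T)\le1/(k-1)$. Moreover, there is an absolute constant $k_0$ such that for $k\ge k_0$, the distance $d$ from $Y$ to the complement of $\{V<T\}$ satisfies $\mathsf E\log2d\ge h(Y)-1$.*

*Proof of Theorem 1.* Scaling and shifting the coordinates leaves $G$, $J$ and $I_{\mathrm D}$ unchanged. Scale so that every $h_i=-2\log n$.

Let $m_i(X_{\setminus i})$ be a conditional mode of $X_i$. The two tails on either side of it are log-concave, so
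$$\mathsf P\{|X_i-m_i|>r\mid X_{\setminus i}\}\le e^{-r/s_i}.$$
Hence $\mathsf E|X_i-m_i|\le2/n^2$ by Lemma 1. Averaging over shifts, we can shift the coordinates so that $\mathsf E|\lfloor X_i\rfloor-\lfloor m_i\rfloor|\le2/n^2$ for all $i$. An integer random variable with so small an absolute mean has entropy $O(1/n)$. With $A=\lfloor X\rfloor$, we obtain
$$h(X_i\mid X_{\setminus i},A)=h_i-H(A_i\mid X_{\setminus i})\ge h_i-O(1/n). \tag{13}$$

Let $T=V(X)+Z$ with $Z$ as in Lemma 4, and let $U=(A,\lceil T\rceil)$. Given $A$ and $\lceil T\rceil=t$, the pdf of $X$ on its unit cube is proportional to $F(t-V(x))$, where
$$F(s)=\int_0^1e^v(s-v)_+^k\,dv .$$
This pdf is log-concave by Prékopa's theorem. For $0<\lambda\le1$, a change of variables gives
$$F(\lambda s)\ge\lambda^{k+1}e^{\lambda-1}F(s)\ge\lambda^{k+2}F(s).$$
Since $F$ is increasing and $t-V$ is concave, the pdf is $(k+2)$-regular.

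By (13) and Lemma 4, applied given $(X_{\setminus i},A)$,
$$h(X_i\mid X_{\setminus i},U)\ge h_i-O(1/n)-1/(k-1). \tag{14}$$
Let $L_U$ be the parameter of Proposition 1 for the conditional pdf given $U$. By (14), $\mathsf EL_U=O(n\log n)$, and hence $\mathsf E\log L_U=O(\log n)$. We include $U$ in the common randomness and simulate each conditional pdf separately.

To bound $G$, take $k=k_0$. Propositions 1 and 2 give
$$G\le H(U)+h(X\mid U)-\sum_i\mathsf E\log2d_i(X)+n\log n+O(\log n),$$
where $d_i$ refers to the support of the conditional pdf. Here $H(U)+h(X|U)=h(X)+H(U|X)=h(X)+O(1)$. Rounding $T$ upward only enlarges the support. Lemma 4 and (13) therefore give $\mathsf E\log2d_i(X)\ge h_i-1-O(1/n)$, which proves the first bound.

To bound $J$, take $\delta=n^{-1/60}$ and $k=\lfloor1/\delta\rfloor-2$. Apply Propositions 1 and 3 with $B=5\log L_U$. Since $I(U;X)+h(X|U)=h(X)$, we get
$$J\le h(X)-\sum_ih(X_i\mid X_{\setminus i},U)+n\log(\kappa n)+O(\delta n\log n).$$
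The second bound follows from (14), because $n^{59/60}\log n=O(n^{0.99})$. ∎

## IV. Uniform Distribution over a Slab

One distribution matches both bounds of Theorem 1. This completes the proof of (2) and (3).

**Theorem 2.** *Let $X$ be uniform over $\{x:|x_1+\cdots+x_n|<1,\ |x_i|<n\text{ for }i<n\}$. Then*
$$G\ge I_{\mathrm D}+n\log(en)-2\log n-O(1),\qquad J\ge I_{\mathrm D}+n\log(\kappa n)-O(n^{6/7}\log n).$$

*Proof.* The sum $S=\sum_iX_i$ is uniform on $(-1,1)$ and independent of $X_{\setminus n}$. Thus $h_n=\log2$, and for $i<n$,
$$h_i=h(S)+h(X_i)-h(S-X_i)\ge\log2-\log(1+1/n).$$
Consequently,
$$I_{\mathrm D}\le h(X)-n\log2+1. \tag{15}$$

Let $W$ make the coordinates conditionally independent, with $I(W;X)<\infty$. Given $W$, let $q_i$ be the pdf of $X_i$ and let $[a_i,b_i]$ be the smallest interval supporting it. Independence forces $\sum_ia_i\ge-1$ and $\sum_ib_i\le1$. Hence
$$\sum_i(X_i-a_i)\le1+S,\qquad\sum_i(b_i-X_i)\le1-S,\qquad\sum_i(b_i-a_i)\le2. \tag{16}$$
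Put $d=1-|S|$, which is uniform on $(0,1)$.

*The bound on $G$.* Let $W$ be discrete and put $\lambda_i=1/\|q_i\|_\infty$. Since $\mathsf P\{W=w\}\prod_iq_i\le e^{-h(X)}$,
$$H(W)\ge h(X)-\sum_i\mathsf E\log\lambda_i. \tag{17}$$
Let $Y_i=X_i-a_i$ if $S<0$, and $Y_i=b_i-X_i$ otherwise. Put $\Psi_i=\log d+nY_i/d$. By (16), $\sum_iY_i\le d$. Since $\mathsf E\log d=-1$, it follows that $\sum_i\mathsf E\Psi_i\le0$.

Condition on $(W,X_{\setminus i})$. Let $F$ be the value at $X_i$ of the distribution function of $q_i$. Then $F$ is uniform on $(0,1)$, with $X_i-a_i\ge\lambda_iF$ and $b_i-X_i\ge\lambda_i(1-F)$. We always have
$$\Psi_i\ge1+\log(nY_i)\ge1+\log\big(n\lambda_i\min\{F,1-F\}\big).$$
So the conditional mean of $\Psi_i$ is at least $\log(n\lambda_i/2)$.

Suppose in addition that $S$ keeps its sign as $X_i$ ranges over $(a_i,b_i)$. Then $d=d_0+Y_i$ for a constant $d_0\ge0$, and $\Psi_i$ increases with $Y_i$. Put $r=\lambda_i/(d_0+\lambda_i)$. Concavity in $r$ gives $\mathsf E\log(1-rF)\ge-r$. The conditional mean of $\Psi_i$ is therefore at least
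$$\log\frac{\lambda_i}r-r+\frac{nr}2\ \ge\ \log\lambda_i+1+\log\Big(\frac n2-1\Big).$$

The sign can change only if $b_i-a_i\ge|S|$. By (16), there are at most $\min\{n,2/|S|\}$ such indices, and this bound has mean $2\log n+O(1)$. Summing over $i$,
$$0\ge\sum_i\mathsf E\log\lambda_i+n+n\log(n/2)-2\log n-O(1).$$
Together with (15) and (17), this proves the first bound.

*The bound on $J$.* Let $j=\lceil n^{6/7}\rceil$, and let $\mathcal I$ index the $j$ longest intervals $[a_i,b_i]$. The others have length at most $2/j$. Hence $S'=\mathsf E[S\mid W,X_{\mathcal I}]$ satisfies $\mathsf E(S-S')^2\le1/j$.

Write $\bar x_i=\mathsf E[X_i|W]$, so that $h(q_i)\le\bar h(\bar x_i-a_i,b_i-\bar x_i)$. Taking conditional expectations in (16) and using the concavity of $\bar h$, we obtain
$$\sum_{i\notin\mathcal I}h(q_i)\le(n-j)\big(\bar h(1+S',1-S')-\log(n-j)\big).$$
By monotonicity and scaling,
$$\bar h(1+S',1-S')\le\bar h(1+S,1-S)+\log(1+|S-S'|/d).$$
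The first term has mean $\log(2/\kappa)$ by Lemma 2. By $\log(1+t)\le3t^{1/3}$ and Hölder's inequality, the second has mean at most
$$3(\mathsf E|S-S'|)^{1/3}(\mathsf Ed^{-1/2})^{2/3}=O(j^{-1/6}).$$
Since $h(q_i)\le\log2$ for $i\in\mathcal I$, we conclude that
$$h(X|W)\le n\log2-n\log(\kappa n)+O(n^{6/7}\log n).$$
The second bound now follows from (15). ∎

## V. Conclusion

Over log-concave pdfs, the worst-case gaps $G-I_{\mathrm D}$ and $J-I_{\mathrm D}$ share the leading term $n\log n$, and their linear coefficients are $1$ and $\log\kappa$. For the slab, the two common informations differ by $(1-\log\kappa)n+o(n)$, or about $0.239$ nats per agent.

We have not determined whether the $O(\log n)$ term in (2) is necessary, or whether the remainder in (3) can also be made logarithmic. The implied constants were not computed, so we claim no numerical improvement on the 24-bit bound of [1] for $n=2$. Our scheme also uses a random selection of components, and an efficient construction with the same entropy remains to be found.

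## Appendix

### A. Proof of Lemma 1

We use a moment comparison of the Berwald–Borell type [14]. Let $\lambda(x_{\setminus i},t)$ be the length of $\{x_i:V(x)<t\}$. It is concave on the convex set where it is positive. Equip that set with the measure $\nu=e^{-t}dx_{\setminus i}\,dt$. The total mass of $\nu$ is
$$\int\sup_{x_i}f\,dx_{\setminus i}=\mathsf E[1/s_i],$$
which is finite because $f$ decays exponentially. Also $\int\lambda\,d\nu=1$, and the Cauchy–Schwarz inequality in $t$ gives $\int\lambda^2d\nu\ge\mathsf Es_i$.

The function $N(r)=\nu\{\lambda>r\}$ is log-concave on $r\ge0$ by Prékopa's theorem, and it has integral $1$. Thus $N(r)-N(0)e^{-N(0)r}$ has integral zero and changes sign at most once, from positive to negative. It follows that
$$\int\lambda^2d\nu=2\int_0^\infty rN(r)\,dr\le2/N(0).$$
Hence $\mathsf E[s_i]\,\mathsf E[1/s_i]\le2$.

By (4) in one dimension, $h_i-1\le\mathsf E\log s_i\le h_i$. Jensen's inequality gives $\mathsf Es_i\ge e^{h_i-1}$ and $\mathsf E[1/s_i]\ge e^{-h_i}$. Both claims follow. ∎

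### B. Proof of Proposition 1

We have $h_i\le0$ and $h(X)\ge\sum_ih_i$. Thus $L\ge n\log(en)$, and $\sup f\le e^L$ by (4).

*A piecewise constant minorant.* Let $b_i=e^{h_i}/(24n)$. Eroding a convex set by a segment of length $b_i$ in direction $\mathrm e_i$ removes at most $b_i$ times the volume of its projection along $\mathrm e_i$ (cf. [1, Lemma 1]). Erode each level set $\{f>t\}$ in all $n$ directions and integrate over $t$. By Lemma 1, the remaining volumes integrate to at least $1-\sum_ib_i\mathsf E[1/s_i]\ge3/4$. Each of these volumes is at most $1$. Therefore $f\ge1/2$ on some box with sides $b_i$. Let $z$ be its center.

Put $\vartheta=L^{-3}$ and $\sigma(y)=(1-\vartheta)y+\vartheta z$. Divide the unit cube into $N$ congruent cells with sides $\tau_i\in[\vartheta b_i/4,\vartheta b_i/2]$. Then
$$\log(1/\tau_i)\le-h_i+5\log L,\qquad\log N=O(L). \tag{18}$$
Let $\Pi$ be the kernel that sends $y$ to a uniform point of the cell containing $\sigma(y)$. It maps product measures to product measures.

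Each point $y'$ of that cell equals $(1-\vartheta)y+\vartheta z'$ for some $z'$ in the box. Log-concavity gives $f(y')\ge(2e^L)^{-\vartheta}f(y)$. Let $\underline P$ be the measure whose density on each cell is the infimum of $f$ there. We have shown that
$$\chi\,\Pi P\le\underline P\le P,\qquad\text{where }\chi=(1-\vartheta)^n(2e^L)^{-\vartheta}\ge1-3L^{-2}.$$

*The remainder.* The measure $P-\underline P$ has mass $r\le3L^{-2}$. If $r>0$, let $X'$ follow its normalization, so that $-h(X')\le L+\log(1/r)$. The pdf of $X'$ is log-concave on each cell, because $s\mapsto\log(e^s-a)$ is concave and increasing for $a\ge0$.

Any vector $Y$ in the unit cube has $I_{\mathrm D}=\sum_ih(Y_{\setminus i})-(n-1)h(Y)\le-(n-1)h(Y)$. Announce the cell of $X'$ and apply (1) within it. This simulates $X'$ with a variable $W'$ satisfying
$$H(W')=O\big(L^2+n\log(1/r)\big).$$
Hence both $rH(W')$ and $-r\,h(X'|W')$ are $O(1)$.

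Now let $P_1\le\underline P$ have constant density on each cell and mass at least $1-\epsilon-O(1/L)$. Then $\underline P-P_1$ is a mixture of uniform laws on cells. By (18), all of $P-P_1$ can be split into product components that contribute $O(\epsilon L+1)$ to each of $H(W)$ and $-h(X|W)$. It remains to choose $P_1$.

*The bound on $J$.* Take $P_1=\chi\int\Pi Q_w\,\mu(dw)$. The $i$th factor of $\Pi Q_w$ has entropy at most zero and at least
$$\max\{h(Q_{w,i})+\log(1-\vartheta),\ \log\tau_i\}.$$
The bound follows from (18) and $I(W;X)=h(X)-h(X|W)$.

*The bound on $G$.* We may assume that $\mathcal D=\int D_\infty(Q_w\|P)\,d\mu$ is finite. Let $a_w=e^{-D_\infty(Q_w\|P)}\le1$, so that $a_w\Pi Q_w\le\Pi P$. Sample a Poisson process $\{w_j\}$ with intensity $L^4\mu(dw)/a_w$, and put
$$p_j=a_{w_j}/L^4,\qquad\hat P=\sum_jp_j\,\Pi Q_{w_j}.$$

For each cell $E$ with $\Pi P(E)>0$, the quantity $L^4\hat P(E)/\Pi P(E)$ is a Poisson sum of terms in $[0,1]$ with mean at most $L^4$. The same holds for $L^4$ times the total mass of $\hat P$. By the Chernoff bound, each such sum differs from its mean by more than $L^3$ with probability at most $2e^{-L^2/3}$. By (18) and a union bound, with probability at least $L/(L+1)$ we have
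$$\hat P\le(1+1/L)\,\Pi P\quad\text{and}\quad\hat P(\mathbb R^n)\ge1-\epsilon-1/L.$$

The nonnegative sum $\sum_jp_j\log(1/p_j)$ has mean at most $\mathcal D+4\log L$. So for some realization in this event, the sum is at most $(1+1/L)(\mathcal D+4\log L)$. Take $P_1=\chi\hat P/(1+1/L)$. Its components contribute at most $\mathcal D+4\log L+O(1)$ to $H(W)$. ∎

### C. Proof of Lemma 2

Take $(a,b)=(-1,1)$ and let $\nu$ be the pdf of $Y$. Let $\nu_\theta(y)=\theta e^{\theta y}/(2\sinh\theta)$, so that $\nu_0$ is uniform. Define the even convex functions
$$\varphi(y)=-\log(1-|y|),\qquad\psi(y)=\log2-\bar h(1+y,1-y).$$
At the mean $y=\coth\theta-1/\theta$ of $\nu_\theta$, we have $\psi(y)=D(\nu_\theta\|\nu_0)$ and $\psi'(y)=\theta$. Integration by parts gives $\int\varphi\nu_0=1$ and
$$\int\psi\nu_0=\int_0^1(1-y)\psi'(y)\,dy=\frac12\int_0^\infty\Big(1-\coth\theta+\frac1\theta\Big)^2d\theta=\log\kappa.$$
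The lemma thus asserts that
$$\Delta_\phi(\nu):=D(\nu\|\nu_0)-\int\phi\,(\nu-\nu_0)\ge0\qquad\text{for }\phi\in\{\varphi,\psi\}.$$

Choose $\theta$ so that $\nu_\theta$ and $\nu$ have the same mean. By symmetry, assume $\theta\ge0$. Since $\log(\nu/\nu_\theta)$ is concave and the means agree, either $\nu=\nu_\theta$ or $\{\nu>\nu_\theta\}$ is an interval with both ends in $(-1,1)$. Subtracting from $\phi$ its secant line over this interval shows that $\int\phi(\nu-\nu_\theta)\le0$. Also $D(\nu\|\nu_0)=D(\nu\|\nu_\theta)+D(\nu_\theta\|\nu_0)$. Hence
$$\Delta_\phi(\nu)\ge D(\nu\|\nu_\theta)+\Delta_\phi(\nu_\theta). \tag{19}$$

Direct integration gives
$$\Delta_\varphi(\nu_\theta)=\theta\coth\theta-\log\frac{\sinh\theta}\theta-\frac{A(\theta)}{\sinh\theta},\qquad A(\theta)=\int_0^1\frac{\sinh\theta-\sinh\theta y}{1-y}\,dy .$$
Here $A''-A=(2\cosh\theta-1)/\theta-\theta^{-2}\sinh\theta$. It follows that $\sinh^2\theta\cdot\frac d{d\theta}\Delta_\varphi(\nu_\theta)$ has derivative $\theta^{-1}\sinh\theta-1$ and vanishes at $0$. Therefore
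$$\frac d{d\theta}\Delta_\varphi(\nu_\theta)=\frac1{\sinh^2\theta}\int_0^\theta\Big(\frac{\sinh t}t-1\Big)dt .$$
This is positive for $\theta>0$ and asymptotic to $\theta/18$ at $0$. So $\Delta_\varphi(\nu_\theta)\ge c\min\{1,\theta^2\}$, and the first inequality follows from (19).

For the second, note that $\coth\theta>1$ gives $\psi'(y)\le1/(1-y)=\varphi'(y)$ on $(0,1)$. Both $\varphi-\psi$ and $\cosh\theta y$ thus increase with $|y|$. Chebyshev's association inequality gives $\Delta_\psi(\nu_\theta)\ge\Delta_\varphi(\nu_\theta)\ge0$, and (19) applies again. ∎

The proof also gives a stability estimate. We have $\|\sqrt{\nu_\theta}-\sqrt{\nu_0}\|_2^2\le C\min\{1,\theta^2\}$ and $\|\sqrt\nu-\sqrt{\nu_\theta}\|_2^2\le D(\nu\|\nu_\theta)$. By (19) and the triangle inequality,
$$\Delta_\varphi(\nu)\ge c\,\|\sqrt\nu-\sqrt{\nu_0}\|_2^2. \tag{20}$$

### D. Proof of Lemma 3

The polynomial $p_M$ is affine in each $u_i$ and has $p_M(0)=1$, so its uniform average is $1$. The trace series for the logarithm of the determinant converges absolutely and has the form
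$$\log p_M(u)=\sum_{r\ge1}\ \sum_{\mathbf i\in\{1,\ldots,n\}^r}w_{\mathbf i}\,\varepsilon_{\mathbf i}\,u_{i_1}\cdots u_{i_r},\qquad\varepsilon_{\mathbf i}=\pm1,\quad0\le w_{\mathbf i}\le\frac1{rm^r}.$$
The total weight $w=\sum w_{\mathbf i}$ is at most $\log m$. In particular, $0<p_M\le m$.

Apply to each term the identity
$$1+\varepsilon u_{i_1}\cdots u_{i_r}=\sum_{j=1}^r|u_{i_1}\cdots u_{i_{j-1}}|(1-|u_{i_j}|)+2\sum_{\substack{\sigma\in\{\pm1\}^r\\ \sigma_1\cdots\sigma_r=\varepsilon}}\prod_{l=1}^r(\sigma_lu_{i_l})_+ . \tag{21}$$
We obtain $\log p_M=-w+\sum_bv_bq_b$, where $v_b\ge0$ and $q_b$ is a product of $N_b$ factors of the forms $|u_i|$, $1-|u_i|$ and $(\pm u_i)_+$. Exponentiating gives
$$p_M=e^{-w}\sum_a\prod_b\frac{(v_bq_b)^{a_b}}{a_b!},$$
where $a$ runs over finitely supported sequences of nonnegative integers. Write each nonzero term as $c_a\pi_a$, with $\pi_a$ a product pdf.

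The function $\prod_bq_b^{a_b}$ has $N(a)=\sum_ba_bN_b$ factors and is at most $1$. It is at least $3^{-N(a)}$ when every coordinate involved has a suitable sign and modulus in $[1/3,2/3]$. This set has uniform measure at least $6^{-N(a)}$. Hence $\log\sup\pi_a\le N(a)\log18$, and it remains to bound $\mathsf EN(a)$.

Under the joint law of $(a,u)$, the $a_b$ given $u$ are independent Poisson variables with means $v_bq_b(u)$. Weighting each term on the right of (21) by its number of factors gives a sum of at most $2\sum_{j=0}^{r-1}|u_{i_1}\cdots u_{i_j}|$. With $\bar u=\|u\|_1/n$, we obtain
$$\mathsf E[N(a)\mid u]\le2\sum_{r\ge1}\frac1r\Big(\frac nm\Big)^r\sum_{j=0}^{r-1}\bar u^{\,j}.$$
This is at most $6\log m$ when $\bar u\le2/3$, and at most $2n$ always. Since $p_M\le m$, the event $\bar u>2/3$ has probability at most $me^{-cn}$. Thus $\mathsf EN(a)=O(\log n)$. ∎

### E. Proof of Lemma 4

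We first record a fact about any log-concave pdf $q$ on the line. Let $Y\sim q$ and $R=\log(\sup q/q(Y))$. The length of the level set $\{q\ge e^{-r}\sup q\}$ is concave in $r$. Apart from an atom at $0$, the density of $R$ is therefore $e^{-r}$ times a nonincreasing function.

The law of $R$ is thus a mixture of unit exponentials truncated to intervals $[0,b]$, $0\le b\le\infty$. It is also a mixture of uniform laws on intervals $[0,b]$, $0\le b<\infty$. Checking these components gives, for every real $a$,
$$\mathsf ER^2\le2,\qquad\mathsf ER^2\le C\,\mathsf E\min\{1,R^2\}\le4C\,\mathsf E\min\{1,(R-a)^2\}. \tag{22}$$
For the last step, note that $|R-a|$ stochastically dominates $R/2$ when $R$ is uniform on $[0,b]$.

Now normalize $\inf V=0$, so that $R=V(Y)$ and $T=R+Z$. We have $\mathsf EZ^{-1}=1/k$ and $\mathsf EZ^{-2}=1/(k(k-1))$. Using $\log(1+t)\ge t-t^2/2$, we get for $r\ge0$
$$D(P_{r+Z}\|P_Z)=r-k\,\mathsf E\log(1+r/Z)\le\frac{r^2}{2(k-1)}.$$
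Hence
$$I(Y;T)\le\frac{\mathsf ER^2}{2(k-1)}\le\frac1{k-1}. \tag{23}$$

Given $T$, the pdf $\nu$ of $Y$ is proportional to $(T-V)_+^k$, and it is log-concave. For this pdf,
$$R':=\log\frac{\sup\nu}{\nu(Y)}=k\log\frac T{T-R}\ge\frac{kR}{R+Z}.$$
Let $\nu_0$ be uniform on $\{V<T\}$ and put $a=\log(\sup\nu/\nu_0)$. Applying (22) to $\nu$ gives
$$\|\sqrt\nu-\sqrt{\nu_0}\|_2^2=\mathsf E\big[(1-e^{(R'-a)/2})^2\mid T\big]\ge c\,\mathsf E\big[\min\{1,R'^2\}\mid T\big].$$

The event $Z\le2k+2$ is independent of $R$ and has probability at least $1/2$. On it, $R'\ge\min\{1,R\}/4$. Averaging (20) over $T$ and using (22) once more, we obtain
$$\mathsf E\log2d-h(Y\mid T)+1\ge c'\,\mathsf ER^2,$$
where $c'>0$ does not depend on $k$. By (23), the right side is at least $I(Y;T)$ once $2(k-1)\ge1/c'$. This proves $\mathsf E\log2d\ge h(Y)-1$. ∎
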